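\documentclass[reqno,12pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\Aff}{\mathbb{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CK}{\CC_K}
\newcommand{\ints}{{\mathcal O}}
\newcommand{\Fat}{{\mathcal F}}
\newcommand{\calV}{{\mathcal V}}
\newcommand{\calX}{{\mathcal X}}
\newcommand{\calY}{{\mathcal Y}}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\diam}{diam}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defin}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{example}{Example}

\title[Wandering Domains of Polynomial Automorphisms]
{Wandering Domains of Non-Archimedean Polynomial Automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

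\begin{document}

\begin{abstract}
Over a discretely valued field of residue characteristic zero, a theorem
of Benedetto traces every wandering domain of a rational function back to
a wandering point over the residue field. We show that for polynomial
automorphisms, the validity of this principle is decided by the Jacobian.
Over every non-archimedean field, including $\QQ_p$ and $\CC((t))$, each
nonzero element of absolute value less than one is the Jacobian of a
H\'enon map with a wandering domain that comes from no reduction. In
dimension four we give explicit automorphisms of this kind defined over
$\QQ$. On the other hand, if the field is discretely valued and the
Jacobian is a unit, then in every dimension and every residue
characteristic, each wandering domain with bounded orbits contains a
wandering residue class of an invariant smooth model.
\end{abstract}

\maketitle

Sullivan \cite{Sul} showed that every Fatou component of a complex
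rational function is preperiodic. Whether the same holds in two variables
remained unknown for thirty years. Astorg, Buff, Dujardin, Peters, and
Raissy \cite{ABDPR} eventually found a polynomial endomorphism of $\CC^2$
with a wandering domain, and Berger and Biebler \cite{BB} then found a
polynomial automorphism with one. Their examples are {\em H\'enon maps},
that is, maps of the form
$$H(x,y)=(P(x)-Ty,\,x),\qquad \deg P\geq 2,\quad T\neq 0 .$$
The constant $T$ is the Jacobian of $H$.

Over a non-archimedean field there is a much simpler source of wandering
domains. If a map can be reduced modulo the maximal ideal, then a point
with infinite orbit under the reduced map may lift to a wandering residue
class. The real problem is to decide whether there are any others. In one
variable, Benedetto \cite{Ben05} proved that there are none over a
discretely valued field of residue characteristic zero. He had proved
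earlier \cite{Ben00} that a rational function over a finite extension of
$\QQ_p$ has no wandering domains at all, unless its Julia set contains a
wild recurrent critical point. Over fields that are not discretely valued,
other wandering domains do occur \cite{Ben02,Riv,Tru}; see also
\cite[Section~17]{Trends}.

In several variables, non-archimedean Fatou sets were studied by Kawaguchi
and Silverman \cite{KS}, and quadratic H\'enon maps over local fields by
Allen, DeMark, and Petsche \cite{ADP}. We know of no earlier work on
wandering domains of non-archimedean polynomial automorphisms. The purpose
of this paper is to determine when Benedetto's classification holds for
such maps.

The following notation is in force throughout.
\begin{tabbing}
\hspace{1.0in} \= \kill
$K$ \> a field, complete for a nontrivial non-archimedean absolute value\\
$\ints_K$, $k$ \> the valuation ring and the residue field of $K$\\
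$\CK$ \> a completed algebraic closure of $K$\\
$\|\cdot\|$ \> the largest absolute value of a coordinate, or of a coefficient\\
$\phi$ \> a polynomial automorphism of $\Aff^n$, defined over $K$\\
$\Jac\phi$ \> the Jacobian determinant of $\phi$, an element of $K^*$
\end{tabbing}
We work with the set $\Fat_\phi$ of points of $\CK^n$ that have a
neighborhood with bounded forward orbit. Its components are defined in
Section~\ref{sect:comp}, and a {\em wandering domain} is a component that
is not periodic. We call a wandering domain {\em oscillating} if the
forward orbit of each of its points has an accumulation point in $\CK^n$.
An orbit that runs through distinct residue classes cannot accumulate.
Thus an oscillating wandering domain does not come from a reduction, in any
coordinates and for any iterate.

Our first result is that H\'enon maps have such domains over every field.

\begin{thmA}
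There is an absolute constant $d_0$ with the following property. For every
$K$, every $T\in K$ with $0<|T|<1$, and every $d\geq d_0$, there is a monic
polynomial $P\in K[x]$ of degree $d$ such that $H(x,y)=(P(x)-Ty,x)$ has an
oscillating wandering domain $U$. The domain $U$ meets $K^2$, and every
orbit in $U$ accumulates at a saddle fixed point.
\end{thmA}

Taking $K=\CC((t))$, we see that the classification of \cite{Ben05} fails
in dimension two. Taking $K=\QQ_p$ or $K=\FF_p((t))$, we obtain wandering
domains over locally compact fields. Since the degree does not depend on
$p$, wild ramification plays no part.

The orbits in Theorem~A return closer and closer to a homoclinic tangency.
This way of producing wandering domains is due to Colli and Vargas
\cite{CV}, and it also underlies \cite{BB}. Those constructions make
infinitely many successive perturbations, and they need thick Cantor sets,
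which are not available to us over an arbitrary field. We instead impose
finitely many exact conditions, under which each excursion produces the
next. One of the conditions is a resonance between the rates of contraction
and expansion, a device used by Peters and Vivas \cite{PV} for skew
products.

The coefficients in Theorem~A are obtained as limits, and there is no
reason for them to be algebraic. At the cost of two more dimensions, we can
write down examples over $\QQ$.

\begin{thmB}
Let $T\in K$ with $0<|T|<1$. There is an explicit polynomial automorphism
of $\Aff^4$, defined over the subfield generated by $T$, which has an
oscillating wandering domain. In particular, for every prime $p$, some
polynomial automorphism of $\Aff^4$ over $\QQ$ has an oscillating wandering
domain in $\CC_p^4$.
\end{thmB}

Here the orbits converge to a heteroclinic cycle, as in Bowen's example
(see \cite{Tak}). Following an idea of Guckenheimer and Holmes \cite{GH},
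we place the connections in invariant planes, so that no transcendental
condition is needed to keep them intact.

The maps in Theorems~A and~B contract volume. Our last result shows that
over a discretely valued field they must do so. By a {\em model} over a
complete field $L\subseteq\CK$ we mean a smooth separated $\ints_L$-scheme
of finite type with generic fiber $\Aff^n_L$.

\begin{thmC}
Suppose that $K$ is discretely valued and that $|\Jac\phi|\geq 1$. Let $U$
be a component of $\Fat_\phi$. Then $|\Jac\phi|=1$, and there are a
complete discretely valued field $L$ with $K\subseteq L\subseteq\CK$ and a
model $\calX$ over $L$ such that:
\begin{enumerate}
\item[{\rm (a).}] $\phi$ extends to an automorphism of $\calX$.
\item[{\rm (b).}] $U$ contains the residue class of a point $\bar{x}$ of
the special fiber of $\calX$.
\item[{\rm (c).}] If $U$ is wandering, then $\bar{x}$ has infinite orbit
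under the reduction of $\phi$.
\end{enumerate}
In particular, if $k$ is algebraic over a finite field, then $\phi$ has no
wandering domains.
\end{thmC}

Together, Theorems~A and~C give a sharp dichotomy in the plane. For $K$
discretely valued and $T\in K^*$, the wandering domains of all polynomial
automorphisms of $\Aff^2_K$ with Jacobian $T$ come from reduction if and
only if $|T|\geq 1$.

Over $\CC$, wandering domains of volume preserving H\'enon maps are ruled
out by Poincar\'e recurrence \cite{BS}, and that argument also works over a
local field. When $k$ is infinite there is no Haar measure, and recurrence
can fail (Example~\ref{ex:good}). We replace finiteness of volume by a
Noetherian property of valuations of bounded discrepancy. Properties of
this kind are familiar from the theory of arc spaces \cite{ELM}; our proof
uses the dilatations of N\'eron \cite{BLR}.

The question of \cite{Ben05} about rational functions of {\em one} variable
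over locally compact fields is not settled by our methods. Our results also
leave open the following questions.
\begin{enumerate}
\item Is there a H\'enon map over a number field with a $p$-adic wandering
domain?
\item What is the least degree for which the conclusion of Theorem~A holds?
\end{enumerate}

The paper is organized as follows. In Section~\ref{sect:comp} we define
Fatou components and prove the criterion that we use to tell them apart.
In Section~\ref{sect:saddle} we construct coordinates near a resonant
saddle. We prove Theorem~A in Section~\ref{sect:exist}, Theorem~B in
Section~\ref{sect:rational}, and Theorem~C in Section~\ref{sect:unit};
these three sections may be read independently of each other. An appendix
contains the facts from non-archimedean analysis that we need.

\section{Fatou components and residue classes}
\label{sect:comp}

A {\em ball} is a set $\{y\in\CK^n:\|y-x\|\leq r\}$ with $r>0$. Thus
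$\Fat_\phi$ is the union of all balls $B$ for which
$\bigcup_{j\geq0}\phi^j(B)$ is bounded. By an {\em open curve} we mean a
connected smooth analytic curve over $\CK$ without boundary, in the sense
of Berkovich. Open disks and open annuli are examples.

\begin{defin}
\label{def:comp}
Two points $x,y\in\CK^n$ are {\em linked} if there are an open curve $C$,
an analytic map $\sigma:C\to\Aff^n$ with $x,y\in\sigma(C(\CK))$, and a real
number $r>0$, such that the set
$$\{\phi^j(\sigma(t)+w) : j\geq 0,\ t\in C(\CK),\ \|w\|\leq r\}$$
is bounded. The {\em components} of $\Fat_\phi$ are the classes of the
equivalence relation on $\Fat_\phi$ generated by linked pairs.
\end{defin}

Because $\phi$ and $\phi^{-1}$ are Lipschitz on bounded sets, $\phi$
permutes the components.

One could instead allow only open disks in Definition~\ref{def:comp}. One
could also take the connected components of the largest open subset of
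Berkovich affine space on which the iterates are locally bounded. Either
choice gives components whose classical points lie in a single one of ours;
for the second, this follows from \cite[Theorem~4.1.1]{Ber}, by which
classical points of a connected open set can be joined by chains of open
curves. With either choice, a residue class of an invariant model lies in a
single component. Theorems~A, B, and~C therefore hold for these definitions
too.

\begin{lemma}
\label{lem:vitali}
Let $B$ be a ball with bounded forward orbit, and let $x\in B$. Let
$t_j\geq 0$ be integers with $\diam\phi^{t_j}(B)\to0$. Then
$\phi^{t_j}(y)-\phi^{t_j}(x)\to0$ for every $y$ in the component of
$\Fat_\phi$ containing $x$.
\end{lemma}

\begin{proof}
Put $a_j=\phi^{t_j}(x)$, and call a point {\em good} if
$\phi^{t_j}-a_j\to0$ uniformly on some ball around it. Then $x$ is good,
and it suffices to show that a point $y'$ linked to a good point $y$ is
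good.

Write $y=\sigma(s)$ and $y'=\sigma(s')$, with $C$, $\sigma$, and $r$ as in
Definition~\ref{def:comp}. Choose closed disks $D\ni s$ and $D'\ni s'$ in
$C$. After shrinking $D$ and $r$, we may assume that
$$G_{j,w}(t)=\phi^{t_j}(\sigma(t)+w)-a_j$$
tends to $0$ uniformly for $t\in D$ and $\|w\|\leq r$. The maps $G_{j,w}$
are uniformly bounded on $C$. By Lemma~\ref{lem:harnack}, they tend to $0$
uniformly for $t\in D'$ and $\|w\|\leq r$. Setting $t=s'$ shows that $y'$
is good.
\end{proof}

Let $\calX$ be a model. The set $\calX(\ints_{\CK})$ is closed and bounded
in $\CK^n$, and it reduces onto the geometric points of the special fiber.
The fibers of the reduction map are the {\em residue classes} of $\calX$.
By smoothness, each is an open set, analytically isomorphic to the open
unit polydisk. Hence a sequence of points in distinct residue classes has
no accumulation point, as claimed in the introduction.

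\begin{example}
\label{ex:good}
Let $K=\QQ((t))$ and $H(x,y)=(x^2-y,x)$, which is an automorphism of the
model $\Aff^2_{\ints_K}$. Then $\Fat_H$ is the closed unit bidisk. By
Lemma~\ref{lem:harnack}, an open curve in this bidisk lies in a single
residue class, so the components are exactly the residue classes. The class
of $(3,1)$ wanders, since the sequence $1,3,8,61,\ldots$ is increasing.
\end{example}

\section{Coordinates near a resonant saddle}
\label{sect:saddle}

In this section and the next two, we fix $T\in K$ with $0<|T|<1$ and write
$\tau=|T|$. Consider
\begin{equation}
\label{eq:henon}
H(x,y)=(P(x)-Ty,\,x),\qquad P(x)=(T^{-1}+T^2)x+Q(x),
\end{equation}
where $Q=\sum Q_ix^i$ is a polynomial divisible by $x^{10}$. Put
$\|Q\|_\tau=\max_i|Q_i|\tau^i$. The origin is a saddle fixed point with
multipliers $T^{-1}$ and $T^2$, and the linear part of $H$ is diagonalized
by
$$\Phi_0(\xi,\eta)=(\xi+T^2\eta,\ T\xi+\eta).$$
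Because of the resonance we do not try to linearize $H$ completely. It will
be enough to linearize it to third order along both axes. Write
$\mathbb{B}$ for the closed unit bidisk in $\CK^2$.

\begin{lemma}
\label{lem:chart}
To each $Q$ as above with $\|Q\|_\tau\leq\tau^{11}$ one can associate an
analytic automorphism $\Phi=\Phi_Q$ of $\mathbb{B}$, defined over $K$ and
fixing the origin, with the following properties.
\begin{enumerate}
\item[{\rm a.}] $\|\Phi_Q-\Phi_{\tilde{Q}}\|\leq
\tau^{-8}\|Q-\tilde{Q}\|_\tau$, and $\Phi_0$ is the linear map above. In
particular, $\|\Phi-\Phi_0\|\leq\tau^3$.
\item[{\rm b.}] If $m\geq 0$, $|\xi|\leq\tau^m$, and $|\eta|\leq1$, then
$$H^m(\Phi(\xi,\eta))=
\Phi\big(T^{-m}\xi(1+\alpha),\ T^{2m}\eta(1+\beta)\big)$$
for some $\alpha,\beta$ with $|\alpha|,|\beta|\leq\tau^{2m}$.
\item[{\rm c.}] $\Jac\Phi=1-T^3$ at every point of the two coordinate axes.
\end{enumerate}
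\end{lemma}

\begin{proof}
({\em i}). We first solve the congruence
\begin{equation}
\label{eq:func}
P(f(\xi,\eta))\equiv f(T^{-1}\xi,T^2\eta)+Tf(T\xi,T^{-2}\eta)
\pmod{\xi^3\eta^3}.
\end{equation}
Let $E$ be the closed subspace of the Tate algebra
$K\langle\xi,\eta\rangle$ spanned by the monomials $\xi^i\eta^j$ with
$\min\{i,j\}\leq2$ and $i+j\geq10$. We seek $f=\xi+\eta+f_1$, where
$f_1=\sum c_{ij}\xi^i\eta^j$ lies in the closed unit ball of $E$. Then
\eqref{eq:func} says that for each of these monomials, $\Delta_{ij}c_{ij}$
is the coefficient of $\xi^i\eta^j$ in $Q(f)$, where
$$\Delta_{ij}=T^{2j-i}+T^{1+i-2j}-T^{-1}-T^2 .$$
If $j\leq2$, then $|\Delta_{ij}|=\tau^{2j-i}$. If $i\leq2$, then
$|\Delta_{ij}|=\tau^{1+i-2j}$. In both cases,
\begin{equation}
\label{eq:divisor}
|\Delta_{ij}|^{-1}\leq\tau^{-8}\,\tau^{i+2j}.
\end{equation}

Let $\|\cdot\|_*$ be the supremum norm on the bidisk $|\xi|\leq\tau$,
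$|\eta|\leq\tau^2$. For $f$ and $\tilde{f}$ of the above form, we have
$\|f\|_*=\tau$ and $\|f-\tilde{f}\|_*\leq\tau\|f-\tilde{f}\|$. Hence
$$\|Q(f)\|_*\leq\|Q\|_\tau
\quad\text{and}\quad
\|Q(f)-Q(\tilde{f})\|_*\leq\|Q\|_\tau\,\|f-\tilde{f}\| .$$
By \eqref{eq:divisor}, dividing the relevant coefficients of $Q(f)$ by
$\Delta_{ij}$ defines a self-map of the unit ball of $E$ with Lipschitz
constant at most $\tau^3$. Its fixed point solves \eqref{eq:func}. If $Q$
is replaced by $\tilde{Q}$, the map changes by at most
$\tau^{-8}\|Q-\tilde{Q}\|_\tau$, and so does the fixed point.

({\em ii}). Define $\Phi(\xi,\eta)=(f(\xi,T^2\eta),\,f(T\xi,\eta))$. Then
(a) holds. Since $\Phi_0\in\mathrm{GL}_2(\ints_K)$, the map $\Phi$ is an
isometric automorphism of $\mathbb{B}$, by Lemma~\ref{lem:lip}.

The difference $R$ between the two sides of \eqref{eq:func} is the part of
$Q(f)$ divisible by $\xi^3\eta^3$, so $\|R\|_*\leq\tau^{11}$. For
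$|\xi|\leq\tau$ and $|\eta|\leq1$, we obtain
\begin{equation}
\label{eq:conj}
H(\Phi(\xi,\eta))=\Phi(T^{-1}\xi,T^2\eta)+\big(R(\xi,T^2\eta),0\big),
\end{equation}
with $|R(\xi,T^2\eta)|\leq\tau^8|\xi\eta|^3$. As $\Phi$ is an isometry,
$\Phi^{-1}H\Phi$ multiplies $\xi$ by $T^{-1}$ and $\eta$ by $T^2$, up to
relative errors of at most $|\xi\eta|^2$. Along the orbit in (b), the
quantity $|\xi\eta|$ starts at most $\tau^m$ and does not increase. This
proves (b).

Finally, differentiate \eqref{eq:conj} at a point with $\xi\eta=0$. Since
$\Jac H=T$, we find that $\Jac\Phi$ takes the same value at $(\xi,\eta)$
and at $(T^{-1}\xi,T^2\eta)$. By continuity at the origin, it is constant
on each axis, which proves (c).
\end{proof}

\section{Existence of wandering domains in the plane}
\label{sect:exist}

We will give the saddle two homoclinic orbits, one tangential and one
transverse. A point of the wandering domain follows them in turn, waiting
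near the saddle in between. We specify the two orbits by the way the
unstable axis returns to $\mathbb{B}$.

Define units
$$\xi_1=1,\qquad \eta_1=1+T,\qquad \xi_2=1+T^2,\qquad \eta_2=1+T+T^2 .$$
If $|2|\leq\tau$, let $g=\gamma=0$. Otherwise, let $g=-3/2$ and
$\gamma=3T^2/8$. In both cases let $h=T-1-g$. Then $-4\gamma=T^2g$, and
$|g|,|h|,|\gamma|\leq\tau^{-1}$. The reason for these choices is that the
polynomial
$$\psi(w)=\frac{w+gw^3+hw^7}{T}$$
satisfies
\begin{equation}
\label{eq:psi}
\psi(1)=1\qquad\text{and}\qquad
|\psi'(1)|=\left|7-\frac{6+4g}{T}\right|\leq1 .
\end{equation}
Define two parametrized curves by
\begin{align*}
\Gamma_1(u)&=\Big(T^4\xi_2hu^7,\ \
\eta_1-\frac{\xi_1\eta_2}{\xi_2}(u+\gamma u^4)\Big),\\
\Gamma_2(u)&=\big(\xi_1u,\ \ \eta_2(1+T^2u)\big),
\end{align*}
and put $k_1=8$ and $k_2=2$.

\begin{lemma}
\label{lem:jets}
There is an absolute constant $d_0$ such that for every $d\geq d_0$, there
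is a monic polynomial $Q\in x^{10}K[x]$ of degree $d$, with
$\|Q\|_\tau\leq\tau^{11}$, for which
\begin{equation}
\label{eq:jets}
H^2\big(\Phi_Q(\xi_i(1+u),0)\big)\equiv\Phi_Q(\Gamma_i(u))
\pmod{u^{k_i}}\qquad\text{for } i=1,2 .
\end{equation}
\end{lemma}

\begin{proof}
({\em i}). Put $N=d-20$. We look for $Q=x^Nq(x)+x^d$ with $\deg q<20$.

For the moment, let $\Phi$ be {\em any} pair of elements of
$K\langle\xi,\eta\rangle$ with $\|\Phi-\Phi_0\|\leq\tau^3$. For $i=1,2$,
define power series in $u$ by
$$(x_0,x_{-1})=\Phi(\xi_i(1+u),0),\qquad (x_2,x_1)=\Phi(\Gamma_i(u)).$$
The congruence \eqref{eq:jets}, with $\Phi$ in place of $\Phi_Q$, follows
from
\begin{equation}
\label{eq:hermite}
P(x_0)\equiv x_1+Tx_{-1},\qquad P(x_1)\equiv x_2+Tx_0\pmod{u^{k_i}}.
\end{equation}

If $\Phi=\Phi_0$, then $x_0(0)=\xi_i$ and $x_1(0)=\eta_i$. These four nodes
are units at mutual distance at least $\tau^2$. Moreover, each of the four
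derivatives $x_0'(0)$, $x_1'(0)$ has absolute value $1$ or $\tau$. Passing
from $\Phi_0$ to $\Phi$ changes these eight numbers by at most $\tau^3$, so
both assertions remain true. Thus \eqref{eq:hermite} prescribes the first
$8$, $8$, $2$, and $2$ Taylor coefficients of $q$ at four distinct nodes.
By the Chinese Remainder Theorem, it has exactly one solution
$q=I(\Phi)\in K[x]$ of degree less than $20$.

({\em ii}). We claim that there is an absolute constant $C\geq 0$ such that
\begin{equation}
\label{eq:interp}
\|I(\Phi)\|\leq\tau^{-C}\qquad\text{and}\qquad
\|I(\Phi)-I(\tilde\Phi)\|\leq\tau^{-C}\|\Phi-\tilde\Phi\| .
\end{equation}
Indeed, \eqref{eq:hermite} may be rewritten as
$$q(x_l)\equiv x_l^{-N}\big(x_{l+1}+Tx_{l-1}-(T^{-1}+T^2)x_l\big)-x_l^{20}
\pmod{u^{k_i}}$$
for $l=0,1$. To solve it, we invert the series $x_l-x_l(0)$ and
interpolate. The coefficients of $I(\Phi)$ are therefore polynomials over
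$\ZZ$, independent of $K$, $T$, and $N$, in the following quantities:
$T^{\pm1}$; the coefficients of order less than $8$ of the series
$x_{-1},x_0,x_1,x_2,x_0^{-N},x_1^{-N}$; the reciprocals of the differences
of the nodes; and the reciprocals of the four derivatives. Each of these
quantities is bounded by a fixed power of $\tau^{-1}$, and so is its
Lipschitz constant as a function of $\Phi$. For $x_l^{-N}$, the bounds do
not depend on $N$, because $x_l(0)$ is a unit and binomial coefficients are
integers. The claim follows.

({\em iii}). Let $d_0=C+31$, so that $N\geq C+11$. If $\|q\|\leq\tau^{-C}$,
then $Q=x^Nq+x^d$ satisfies $\|Q\|_\tau\leq\tau^{11}$, and $\Phi_Q$ is
defined. By \eqref{eq:interp} and Lemma~\ref{lem:chart}.a, the map
$q\mapsto I(\Phi_Q)$ sends the ball $\|q\|\leq\tau^{-C}$ into itself, with
Lipschitz constant at most $\tau^{N-C-8}<1$. Its fixed point gives the
required polynomial.
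\end{proof}

Theorem~A is a consequence of Lemma~\ref{lem:jets} and the following
statement.

\begin{thm}
\label{thm:henon}
Let $Q$ be as in Lemma~\ref{lem:jets}, let $H$ be given by
\eqref{eq:henon}, and let $\Phi=\Phi_Q$. Then $H$ has a wandering domain
$U$ which meets $K^2$. The orbit of every point of $U$ accumulates at
$\Phi(\xi_2,0)$ and at the origin.
\end{thm}

\begin{proof}
({\em i}). We first expand the map $F=\Phi^{-1}H^2\Phi$, which is analytic
near $(\xi_1,0)$ and near $(\xi_2,0)$. Implied constants below depend only
on $H$, and $O(a,b)$ means $O(a)+O(b)$. By \eqref{eq:jets},
\begin{equation}
\label{eq:transverse}
F(\xi_2(1+v),\eta)=\big(\xi_1v,\ \eta_2(1+T^2v)\big)+O(v^2,\eta).
\end{equation}

Write $F(\xi_1(1+u),\eta)=(A(u,\eta),B(u,\eta))$. Along $\eta=0$, we have
$A=O(u^7)$ and $A_u=O(u^6)$ by \eqref{eq:jets}. Since $\Jac H^2=T^2$,
Lemma~\ref{lem:chart}.c gives
$$A_uB_\eta-A_\eta B_u=T^2\xi_1+O(u^7)\qquad\text{along }\eta=0 .$$
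Also $B_u(u,0)=-(\xi_1\eta_2/\xi_2)(1+4\gamma u^3)+O(u^7)$. Using
$-4\gamma=T^2g$, we deduce that
$$A_\eta(u,0)=\frac{T^2\xi_2}{\eta_2}(1+T^2gu^3)+O(u^6).$$
Therefore $B=\eta_1+O(u,\eta)$, and
\begin{equation}
\label{eq:fold}
A=T^2\xi_2\Big(\frac{\eta}{\eta_2}(1+T^2gu^3)+T^2hu^7\Big)
+O(u^8,u^6\eta,\eta^2).
\end{equation}

({\em ii}). By \eqref{eq:psi}, we may fix $\rho\in|K^*|$, with $\rho<1$,
such that $\psi$ maps the disk $|w-1|\leq\rho$ into itself. For $j\geq1$,
write $z=T^j$, and define the polydisk
$$V_j=\big\{(\xi_2(1+v),\eta)\ :\ v=z^2(1+zw),\ \ |w-1|\leq\rho,\ \
|\eta|\leq|z|^4\big\}.$$
We claim that for all large $j$,
\begin{equation}
\label{eq:claim}
H^{6j+6}(\Phi(V_j))\subseteq\Phi(V_{j+1}).
\end{equation}
To prove the claim, we follow a point of $V_j$ in the coordinates given by
$\Phi$.

After two iterations, by \eqref{eq:transverse}, the point is
$$\Big(\xi_1z^2\big(1+zw+O(z^2)\big),\ \
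\eta_2\big(1+T^2v+O(z^4)\big)\Big).$$
After $2j$ more iterations, by Lemma~\ref{lem:chart}.b, it is
$(\xi_1(1+u),\eta)$, where now
$$u=zw+O(z^2)\qquad\text{and}\qquad
\eta=z^4\eta_2\big(1+T^2v+O(z^4)\big).$$
We have $u^3=z^3w^3+O(z^4)$ and $u^7=z^7w^7+O(z^8)$, and the error term in
\eqref{eq:fold} is $O(z^8)$. So two more iterations lead to a point whose
second coordinate is a unit, and whose first coordinate is
$$T^2z^4\xi_2\big(1+T^2v+T^2z^3(gw^3+hw^7)+O(z^4)\big).$$
Finally, after $4j+2$ more iterations, Lemma~\ref{lem:chart}.b gives the
point $(\xi_2(1+v'),\eta')$, where $|\eta'|=\tau^{8j+4}\leq|Tz|^4$ and
\begin{align*}
v'&=T^2z^2+T^2z^3(w+gw^3+hw^7)+O(z^4)\\
&=(Tz)^2\Big(1+(Tz)\big(\psi(w)+O(z)\big)\Big).
\end{align*}
For large $j$, the term $O(z)$ has absolute value at most $\rho$. The point
then lies in $V_{j+1}$, which proves \eqref{eq:claim}.

({\em iii}). Fix $j_0$ such that \eqref{eq:claim} holds for all
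$j\geq j_0$. Choose a ball $W\subseteq\Phi(V_{j_0})$ centered at a point
$x\in K^2$. By part ({\em ii}), the forward orbit of $W$ lies in the
bounded set $\mathbb{B}\cup H(\mathbb{B})$. Let $U$ be the component of
$\Fat_H$ containing $x$.

The polydisks $V_j$ shrink to $(\xi_2,0)$. Hence there are times
$t_j\to\infty$ such that $H^{t_j}$ converges uniformly on $W$ to the
constant $a=\Phi(\xi_2,0)$. By Lemma~\ref{lem:vitali},
$H^{t_j}(y)\to a$ for every $y\in U$.

Since $H^2(a)=\Phi(0,\eta_2)$, the orbit of $a$ converges to the origin.
Thus every orbit in $U$ accumulates at the origin. Moreover $a\neq0$, so
$a$ is not periodic. For any $m\geq1$, we have
$H^{t_j}(H^m(x))\to H^m(a)\neq a$, and therefore $H^m(x)\notin U$. Hence
$U$ is wandering.
\end{proof}

\section{Rational coefficients}
\label{sect:rational}

We now write down the automorphism of Theorem~B. Put $c=T^{-1}$, and order
the vertices of the square $\{0,c\}^2$ cyclically:
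$$(0,0),\quad(c,0),\quad(c,c),\quad(0,c).$$
Let $a$ be a vertex, and let $a^+$ be the next one. They differ in one
coordinate $i$, which we call {\em active} at $a$; the other coordinate
$i'$ is {\em passive}. These roles are exchanged at $a^+$. Let $a^*$ be the
point obtained from $a$ by adding $1$ to the active coordinate. We call the
eight points $a$, $a^*$ {\em sites}, and we attach to them affine maps of
the plane, given in coordinates by
\begin{gather*}
M_a(X)_i=a_i+T^{-1}(X_i-a_i),\qquad M_{a^*}(X)_i=a_i^++T,\\
M_a(X)_{i'}=M_{a^*}(X)_{i'}=a_{i'}+T(X_{i'}-a_{i'}).
\end{gather*}

The coordinates of the sites lie in $S=\{0,1,c,c+1\}$. For $r\in S$, let
$$\ell_r(x)=\prod_{r'\in S\setminus\{r\}}\frac{x-r'}{r-r'}
\qquad\text{and}\qquad e_r=1-(1-\ell_r^6)^6 .$$
Summing over the eight sites $s$, define
$$G(X)=X+\sum_s e_{s_1}(X_1)\,e_{s_2}(X_2)\,\big(M_s(X)-X\big).$$
Our automorphism of $\Aff^2\times\Aff^2$ is
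\begin{equation}
\label{eq:four}
\phi(X,Y)=\big(G(X)+T^6(Y-X),\ X\big).
\end{equation}
Its coefficients lie in the field generated by $T$.

\begin{lemma}
\label{lem:sites}
Let $s$ be a site, let $\|X-s\|\leq\tau$, and let $l\in\{1,2\}$. Then
$|G(X)_l-M_s(X)_l|\leq\tau^4$. If $s_l\in\{0,c\}$, then in fact
$$|G(X)_l-M_s(X)_l|\leq\tau^3|X_l-s_l| .$$
\end{lemma}

\begin{proof}
Let $r,r'\in S$ and $|x-r'|\leq\tau$. The denominator of $\ell_r$ has
absolute value $\tau^{-2}$, and it follows that
$|\ell_r(x)-\delta_{rr'}|\leq|x-r'|$, where $\delta$ is the Kronecker
symbol. Hence
$$|e_r(x)-\delta_{rr'}|\leq\tau^5|x-r'|\leq\tau^6 .$$
So the weight of a site $s'$ in the sum defining $G(X)$ differs from
$\delta_{ss'}$ by at most $\tau^6$. Since $\|M_{s'}(X)-X\|\leq\tau^{-2}$,
the first estimate follows.

Suppose that $s_l\in\{0,c\}$. If $s'_l\neq s_l$, then the weight of $s'$ is
at most $\tau^5|X_l-s_l|$. If $s'_l=s_l$, then
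$|M_{s'}(X)_l-X_l|\leq\tau^{-1}|X_l-s_l|$. In either case, the error
contributed by $s'$ is at most $\tau^3|X_l-s_l|$.
\end{proof}

In particular, $(a,a)$ is a fixed point of $\phi$ for each vertex $a$. The
next statement implies Theorem~B; for the examples over $\QQ$, take $T=p$.

\begin{thm}
\label{thm:four}
The automorphism \eqref{eq:four} has a wandering domain in which every
orbit accumulates at all four fixed points $(a,a)$.
\end{thm}

\begin{proof}
({\em i}). For a vertex $a$ with active coordinate $i$ and an integer
$m\geq2$, let $V(a,m)$ be the polydisk defined by
\begin{align*}
|X_i-a_i-T^m|&\leq\tau^{m+1}, & |X_{i'}-a_{i'}-T|&\leq\tau^2,\\
|Y_i-a_i|&\leq\tau^{m-2}, & |Y_{i'}|&\leq\tau^{-2}.
\end{align*}
We claim that $\phi^{m+1}$ maps $V(a,m)$ into $V(a^+,m+2)$.

Let $(X^j,Y^j)$ be the orbit of a point of $V(a,m)$, so that
$Y^{j+1}=X^j$. Put $\alpha_j=X^j_i-a_i$ and $\beta_j=X^j_{i'}-a_{i'}$. We
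show by induction that, with relative errors at most $\tau^2$,
\begin{equation}
\label{eq:count}
\alpha_j\approx T^{-j}\alpha_0\quad(0\leq j\leq m),\qquad
\beta_j\approx T^{j}\beta_0\quad(0\leq j\leq m+1).
\end{equation}
Suppose this is known up to some index $j\leq m$. Then $X^j$ is within
$\tau$ of $a$ if $j<m$, and within $\tau$ of $a^*$ if $j=m$. The active and
passive coordinates of $T^6(Y^j-X^j)$ are at most $\tau^4|\alpha_j|$ and
$\tau^3|\beta_j|$, respectively, the worst case being $j=0$. Together with
Lemma~\ref{lem:sites}, this gives \eqref{eq:count} for the index $j+1$. For
$j=m$, it also gives
$$|X_i^{m+1}-a_i^+-T|\leq\tau^4 .$$
In addition, $|\beta_{m+1}-T^{m+2}|\leq\tau^{m+3}$, while
$|Y^{m+1}_{i'}-a_{i'}|=\tau^{m+1}$ and $|Y_i^{m+1}|\leq\tau^{-1}$. Since
$i'$ is active at $a^+$ and $a^+_{i'}=a_{i'}$, the claim follows.

({\em ii}). Identify each $V(a,m)$ with the unit polydisk by translating
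and scaling the four coordinates. The estimates just obtained say that
three coordinates of the image point have absolute value at most $\tau$.
The remaining one is the new active $X$-coordinate; by \eqref{eq:count}, it
differs by at most $\tau$ from the old passive $X$-coordinate. So the
composition of two consecutive maps from part ({\em i}) sends the unit
polydisk into the polydisk of radius $\tau$. By Lemma~\ref{lem:lip}, this
composition is $\tau$-Lipschitz.

({\em iii}). Let $W$ be a ball in $V((0,0),2)$, let $x\in W$, and let $t_j$
be the time needed for the first $j$ passages from part ({\em i}). The
orbit of $W$ is bounded. Let $U$ be the component of $\Fat_\phi$ containing
$x$. All our polydisks have radii at most $\tau^{-2}$, so
$\diam\phi^{t_j}(W)\to0$ by part ({\em ii}).

Fix $l\geq1$, let $j$ be large, and let $a$ be the vertex reached at time
$t_j$. The $Y$-part of $\phi^{t_j}(x)$ is at distance $\tau^{-1}$ from $a$,
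whereas the $Y$-part of $\phi^{t_j+l}(x)$ is within $\tau$ of $a$. By
Lemma~\ref{lem:vitali}, $\phi^l(x)\notin U$. Thus $U$ is wandering.

Finally, by \eqref{eq:count}, the images of $W$ halfway through its
successive stays near a given vertex $a$ converge to $(a,a)$. By
Lemma~\ref{lem:vitali}, so do the images of every point of $U$.
\end{proof}

\section{Unit Jacobian}
\label{sect:unit}

In this section $L$ is a complete discretely valued field with
algebraically closed residue field $\kappa$. We write $\ints=\ints_L$, and
$\pi$ for a uniformizer. Let $x=(x_1,\ldots,x_n)$ be the coordinates on
$\Aff^n$, and let $dx=dx_1\wedge\cdots\wedge dx_n$.

\begin{defin}
A {\em chart} is a smooth integral affine $\ints$-scheme $\calY$ with
irreducible special fiber, together with an $\ints$-morphism
$\calY\to\Aff^n_\ints$ that is an open immersion on generic fibers. The
order of vanishing along the special fiber is a valuation $\mu_\calY$ of
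$L(x)$. The {\em depth} of $\calY$ is the integer $\delta\geq0$ for which
$\pi^{-\delta}dx$ generates $\Omega^n_{\calY/\ints}$.
\end{defin}

Let $\calV$ be the set of all the valuations $\mu_\calY$. Each
$\mu=\mu_\calY$ satisfies $\mu(\pi)=1$, and its valuation ring $\ints_\mu$
is the local ring of $\calY$ at the generic point of the special fiber.
Hence the depth depends only on $\mu$, and we denote it by $\delta(\mu)$.
Since $\calY$ is normal, any polynomial $f\in L[x]$ with $\mu(f)\geq0$ is
regular on $\calY$.

We say that $\nu\in\calV$ is {\em centered} on $\calY$ if $\ints_\nu$
contains the coordinate ring $\ints[\calY]$. Its center is then a point of
the special fiber. Pulling back a generator of $\Omega^n_{\calY/\ints}$
shows that $\delta(\nu)\geq\delta(\mu_\calY)$.

Let $Z$ be a smooth irreducible closed subvariety of codimension $r$ in the
special fiber of $\calY$, with ideal $I\subset\ints[\calY]$. The
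{\em dilatation} $\Spec\ints[\calY][I/\pi]$ is smooth, and its special
fiber is an $\Aff^r$-bundle over $Z$; see \cite[Section~3.2]{BLR}. In local
coordinates $t_1,\ldots,t_n$ with $I=(\pi,t_1,\ldots,t_r)$, it replaces
$t_1,\ldots,t_r$ by $t_1/\pi,\ldots,t_r/\pi$. So it is a chart of depth
$\delta(\mu_\calY)+r$. Every $\nu\in\calV$ with center in $Z$ is centered
on the dilatation, because $\nu\geq1=\nu(\pi)$ on $I$.

The following lemma is our substitute for Poincar\'e recurrence.

\begin{lemma}
\label{lem:noether}
Every sequence in $\calV$ of bounded depth has a subsequence $(\nu_j)$ for
which there is $\mu\in\calV$ with the following properties.
\begin{enumerate}
\item[{\rm a.}] For each $f\in L[x]$, we have $\nu_j(f)\geq\mu(f)$ for all
$j$, with equality for all but finitely many $j$.
\item[{\rm b.}] For each $j$, either $\nu_j=\mu$ or
$\delta(\nu_j)>\delta(\mu)$.
\end{enumerate}
\end{lemma}

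\begin{proof}
Consider the charts on which infinitely many terms of the sequence are
centered. They include $\Aff^n_\ints$, and their depths are bounded. Choose
one, $\calY$, of greatest depth. Let $Z$ be a minimal closed subset of its
special fiber containing the centers of infinitely many terms, and pass to
the subsequence of those terms. Then $Z$ is irreducible, and any proper
closed subset of $Z$ contains the centers of only finitely many terms.
After shrinking $\calY$ and discarding finitely many terms, we may assume
that $Z$ is smooth.

All remaining terms are centered on the dilatation along $Z$. By the choice
of $\calY$, it follows that $Z$ is the whole special fiber. Put
$\mu=\mu_\calY$. If $f\neq0$, then $\pi^{-\mu(f)}f$ is regular on $\calY$
and vanishes only on a proper closed subset of $Z$. This proves (a).

If the center of $\nu_j$ is the generic point of $Z$, then
$\ints_{\nu_j}$ dominates $\ints_\mu$, and so $\nu_j=\mu$. Otherwise,
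shrink $\calY$ until the closure of this center is smooth, and dilate along
it. We get $\delta(\nu_j)>\delta(\mu)$, which proves (b).
\end{proof}

\begin{thm}
\label{thm:model}
Let $\phi$ be a polynomial automorphism of $\Aff^n_L$ with
$|\Jac\phi|\geq1$. Let $B\subset\CC_L^n$ be a ball with center in $L^n$,
radius in $|L^*|$, and bounded forward orbit. Then $|\Jac\phi|=1$, and
$\phi$ extends to an automorphism of a model $\calX$ such that
$\calX(\ints)$ meets $B$. Each residue class of $\calX$ is contained in a
single component of $\Fat_\phi$.
\end{thm}

\begin{proof}
({\em i}). After conjugating by a homothety, we may assume that the forward
orbit of $B$ lies in the unit polydisk. Let $\iota(t)=b+\pi^mt$ map the
unit polydisk onto $B$. For $j\geq0$, the polynomial map
$\phi^j\circ\iota$ has coefficients in $\ints$, so it makes $\Aff^n_\ints$
into a chart. Let $\nu_j\in\calV$ be the associated valuation. Then
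$$\delta(\nu_j)=mn+j\cdot\mathrm{ord}_\pi(\Jac\phi).$$
As depths are nonnegative, $|\Jac\phi|=1$, and the $\nu_j$ all have the
same depth. For a valuation $\nu$, write $(\phi_*\nu)(f)=\nu(f\circ\phi)$;
thus $\phi_*\nu_j=\nu_{j+1}$.

({\em ii}). We next find a periodic valuation. Let $\Sigma$ be the set of
all $\mu\in\calV$ for which there is a nonempty set $J$ of indices with
\begin{equation}
\label{eq:min}
\mu(f)=\min_{j\in J}\nu_j(f)\qquad\text{for all }f\in L[x].
\end{equation}
It contains $\nu_0$. If $\mu=\mu_\calY\in\Sigma$, then the coordinates of
$\phi$ are regular on $\calY$. Composing with $\phi$ therefore gives a
chart of the same depth, and it follows that $\phi_*\mu\in\Sigma$.

Choose $\mu\in\Sigma$ of least depth, and apply Lemma~\ref{lem:noether} to
the sequence $\phi^j_*\mu$. By part (a) of the lemma, the resulting
valuation $\mu'$ lies in $\Sigma$. By part (b) and the choice of $\mu$, we
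have $\phi^j_*\mu=\mu'$ for infinitely many $j$. Since $\phi_*$ is
injective, $\mu$ is periodic. Let $\mu_0=\mu,\mu_1,\ldots,\mu_{N-1}$ be its
orbit.

({\em iii}). Define
$$R=\{f\in L[x]\ :\ \mu_i(f)\geq0\text{ for }0\leq i<N\}.$$
Then $\ints[x]\subseteq R$ and $R[1/\pi]=L[x]$, and composition with $\phi$
is an automorphism of $R$. We do not know that $R$ is finitely generated,
so we look for $\calX$ as an open subset of $\Spec R$.

The ring $R$ is a Krull domain, being the intersection of $L[x]$ with
finitely many discrete valuation rings. The nonunit $\pi$ lies in a prime
$\mathfrak{p}$ of height one. The localization $R_\mathfrak{p}$ belongs to
every defining family of discrete valuation rings of $R$
\cite[Theorem~12.3]{Mat}, so it is one of the $\ints_{\mu_i}$. After moving
$\mathfrak{p}$ by a power of $\phi$, we may assume that
$R_\mathfrak{p}=\ints_\mu$.

Let $\calY$ be a chart with $\mu_\calY=\mu$. Then
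$R\subseteq\ints[\calY]\subseteq R_\mathfrak{p}$. Since $\ints[\calY]$ is
finitely generated, there is $h\in R$ with $\mu(h)=0$ and
$R[1/h]=\ints[\calY][1/h]$. Hence the open sets
$$\calY_j=\Spec R[1/(h\circ\phi^j)],\qquad j\in\ZZ,$$
of $\Spec R$ are all charts of depth $\delta(\mu)$. Define
$$\calX=\Aff^n_L\cup\bigcup_{j\in\ZZ}\calY_j\subseteq\Spec R .$$
This is a smooth separated $\ints$-scheme, and $\phi$ acts on it as an
automorphism.

({\em iv}). We claim that finitely many $\calY_j$ cover the special fiber
of $\calX$, so that $\calX$ is of finite type. If not, then for each
$l\geq0$ there is a point $s_l\in\calX(\kappa)$ outside every $\calY_j$
with $|j|\leq l$. Dilating at $s_l$ gives a valuation $\lambda_l\in\calV$
of depth $\delta(\mu)+n$. For $f\in R$ we have $\lambda_l(f)\geq0$, with
equality if and only if $f(s_l)\neq0$.

Apply Lemma~\ref{lem:noether} to $(\lambda_l)$, obtaining a subsequence and
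a valuation $\lambda$. Let $l_0$ be one index of the subsequence, and
choose $j$ with $s_{l_0}\in\calY_j$. Then
$\lambda(h\circ\phi^j)\leq\lambda_{l_0}(h\circ\phi^j)=0$. Hence
$\lambda_l(h\circ\phi^j)=0$ for infinitely many $l$. For those $l$ we have
$s_l\in\calY_j$, which is impossible once $l\geq|j|$. The claim follows,
and $\calX$ is a model.

({\em v}). By \eqref{eq:min}, there is an index $j$ such that $\nu_j(h)=0$
and $\nu_j\geq0$ on $R$. As $\kappa$ is infinite, we can choose
$y\in B\cap L^n$ with $|h(\phi^j(y))|=1$. Every element of $R$ is integral
at $\phi^j(y)$. Thus $\phi^j(y)\in\calY_0(\ints)$, and so
$y\in\calX(\ints)$.

Finally, let $W$ be a residue class of $\calX$. Its orbit stays in the unit
polydisk, because $\ints[x]\subseteq R$. Each $\ints[\calY_j]$ is generated
by finitely many polynomials and the inverse of one of them, so $W$ is cut
out by finitely many inequalities $|f|<1$ with $f\in L[x]$. Hence $W$ is
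stable under all sufficiently small translations. Since $W$ is isomorphic
to an open polydisk, any two of its points lie on the image of an open disk
in $W$. They are therefore linked.
\end{proof}

\begin{proof}[Proof of Theorem~C]
Points with algebraic coordinates are dense in $\CK^n$. So $U$ contains a
ball $B$ with bounded orbit, with radius in $|K^*|$, and with center
defined over a finite extension $K'$ of $K$. Take an algebraic extension of
$K'$ that is maximal among those with the same value group, and let $L$ be
its completion. The residue field $\kappa$ of $L$ is an algebraic closure
of $k$. Indeed, if $\kappa$ were not algebraically closed, we could adjoin
a root of a monic lift of an irreducible polynomial without changing the
value group.

Theorem~\ref{thm:model} shows that $|\Jac\phi|=1$, and it provides a model
$\calX$ satisfying (a) and a point $x\in B\cap\calX(\ints_L)$. The residue
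class of its reduction $\bar{x}$ lies in $U$, which is (b). If $\bar{x}$
has period $m$, then $\phi^m(x)$ lies in the same residue class, and so
$\phi^m(U)=U$. This proves (c).

If $k$ is algebraic over a finite field, then the special fiber of $\calX$,
the reduction of $\phi$, and the point $\bar{x}$ are all defined over a
single finite field, because $\calX$ is of finite type. Hence $\bar{x}$ is
periodic, and so is $U$.
\end{proof}

\appendix
\section{Two facts from non-archimedean analysis}

The first fact is elementary. Part (a) follows by expanding
$F(x)-F(y)$, and part (b) follows by successive approximation.

\begin{lemma}
\label{lem:lip}
Let $F$ be an analytic map from the closed unit polydisk of $\CK^n$ to
$\CK^n$.
\begin{enumerate}
\item[{\rm a.}] The supremum norm of $F$ is $\|F\|$, and $F$ is Lipschitz
with constant $\|F\|$.
\item[{\rm b.}] If $\|F-F_0\|<1$ for some
$F_0\in\mathrm{GL}_n(\ints_{\CK})$, then $F$ is an isometric analytic
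automorphism of the closed unit polydisk.
\end{enumerate}
\end{lemma}

The second is a form of Harnack's inequality, well known in potential
theory on Berkovich curves \cite{Thu}. We recall its proof. All disks are
taken to have radius in $|\CK^*|$.

\begin{lemma}
\label{lem:harnack}
Let $D$ and $D'$ be closed disks in an open curve $C$. There is $\theta>0$
such that every analytic function $f$ on $C$ with $|f|\leq1$ satisfies
$$\sup_{D'}|f|\leq\Big(\sup_D|f|\Big)^{\theta}.$$
\end{lemma}

\begin{proof}
By the structure theory of analytic curves \cite{Duc}, $C$ has a skeleton
containing the boundary points $\zeta$ of $D$ and $\zeta'$ of $D'$ among
its vertices. This is a connected, locally finite metric graph whose
complement is a disjoint union of open disks.

Assume $f\neq0$, and let $u=-\log|f|\geq0$. Because $C$ has no boundary,
the outgoing slopes of $u$ at any point of the skeleton add up to zero. By
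the maximum principle, the slopes pointing into the complementary disks are
nonnegative. So $u$ is concave on each edge, and at each vertex $y$, the
outgoing slopes along the skeleton have sum at most zero.

Since $u$ is concave and nonnegative on each edge, each of these slopes is
at least $-c_yu(y)$, where $c_y$ depends only on the graph. As their sum is
at most zero, each is also at most a fixed multiple of $u(y)$. By concavity
again, the value of $u$ at any vertex adjacent to $y$ is at most a fixed
multiple of $u(y)$. Following a path from $\zeta'$ to $\zeta$, we obtain
$\theta u(\zeta)\leq u(\zeta')$ for some $\theta>0$ independent of $f$.
This is the desired inequality.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ADP}
K.~Allen, D.~DeMark, and C.~Petsche,
Non-Archimedean H\'enon maps, attractors, and horseshoes,
{\em Res. Number Theory} {\bf 4} (2018), Art.~5.

\bibitem{ABDPR}
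M.~Astorg, X.~Buff, R.~Dujardin, H.~Peters, and J.~Raissy,
A two-dimensional polynomial mapping with a wandering Fatou component,
{\em Ann. of Math.} (2) {\bf 184} (2016), 263--313.

\bibitem{BS}
E.~Bedford and J.~Smillie,
Polynomial diffeomorphisms of $\CC^2$. II: Stable manifolds and recurrence,
{\em J. Amer. Math. Soc.} {\bf 4} (1991), 657--679.

\bibitem{Ben00}
R.~Benedetto,
$p$-adic dynamics and Sullivan's no wandering domains theorem,
{\em Compositio Math.} {\bf 122} (2000), 281--298.

\bibitem{Ben02}
R.~Benedetto,
Examples of wandering domains in $p$-adic polynomial dynamics,
{\em C. R. Math. Acad. Sci. Paris} {\bf 335} (2002), 615--620.

\bibitem{Ben05}
R.~Benedetto,
Wandering domains and nontrivial reduction in non-archimedean dynamics,
{\em Illinois J. Math.} {\bf 49} (2005), 167--193.

\bibitem{Trends}
R.~Benedetto, P.~Ingram, R.~Jones, M.~Manes, J.~Silverman, and T.~Tucker,
Current trends and open problems in arithmetic dynamics,
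{\em Bull. Amer. Math. Soc.} {\bf 56} (2019), 611--685.

\bibitem{BB}
P.~Berger and S.~Biebler,
Emergence of wandering stable components,
{\em J. Amer. Math. Soc.} {\bf 36} (2023), 397--482.

\bibitem{Ber}
V.~Berkovich,
{\em Integration of One-forms on $p$-adic Analytic Spaces},
Ann. of Math. Stud. 162, Princeton Univ. Press, Princeton, 2007.

\bibitem{BLR}
S.~Bosch, W.~L\"utkebohmert, and M.~Raynaud,
{\em N\'eron Models}, Springer-Verlag, Berlin, 1990.

\bibitem{CV}
E.~Colli and E.~Vargas,
Non-trivial wandering domains and homoclinic bifurcations,
{\em Ergodic Theory Dynam. Systems} {\bf 21} (2001), 1657--1681.

\bibitem{Duc}
A.~Ducros,
{\em La structure des courbes analytiques}, book manuscript.

\bibitem{ELM}
L.~Ein, R.~Lazarsfeld, and M.~Musta\c{t}\u{a},
Contact loci in arc spaces,
{\em Compos. Math.} {\bf 140} (2004), 1229--1244.

\bibitem{GH}
J.~Guckenheimer and P.~Holmes,
Structurally stable heteroclinic cycles,
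{\em Math. Proc. Cambridge Philos. Soc.} {\bf 103} (1988), 189--192.

\bibitem{KS}
S.~Kawaguchi and J.~Silverman,
Nonarchimedean Green functions and dynamics on projective space,
{\em Math. Z.} {\bf 262} (2009), 173--197.

\bibitem{Mat}
H.~Matsumura,
{\em Commutative Ring Theory}, Cambridge Univ. Press, Cambridge, 1986.

\bibitem{PV}
H.~Peters and L.~Vivas,
Polynomial skew-products with wandering Fatou-disks,
{\em Math. Z.} {\bf 283} (2016), 349--366.

\bibitem{Riv}
J.~Rivera-Letelier,
Irrational Fatou components in non-Archimedean dynamics,
preprint, 2025, arXiv:2505.09383.

\bibitem{Sul}
D.~Sullivan,
Quasiconformal homeomorphisms and dynamics I. Solution of the Fatou-Julia
problem on wandering domains,
{\em Ann. of Math.} (2) {\bf 122} (1985), 401--418.

\bibitem{Tak}
F.~Takens,
Heteroclinic attractors: time averages and moduli of topological conjugacy,
{\em Bol. Soc. Brasil. Mat.} {\bf 25} (1994), 107--120.

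\bibitem{Thu}
A.~Thuillier,
{\em Th\'eorie du potentiel sur les courbes en g\'eom\'etrie analytique non
archim\'edienne. Applications \`a la th\'eorie d'Arakelov},
Ph.D. thesis, Universit\'e de Rennes~1, 2005.

\bibitem{Tru}
E.~Trucco,
Wandering Fatou components and algebraic Julia sets,
{\em Bull. Soc. Math. France} {\bf 142} (2014), 411--464.

\end{thebibliography}

\end{document}
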